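\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Below the Cost of Reconstruction: Quantum Bounds for\\
Longest Common Substring, Claw Finding, and LZ77 Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string of length $n$ with $z$ LZ77 factors can be reconstructed in
$\tO(\sqrt{zn})$ quantum time. We show that two basic questions about it can
be answered polynomially faster, and we prove lower bounds that limit how much
repetition can help.

The longest common substring of two strings can be found in
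$n^{1/2+o(1)}z^{1/4}$ time, where $n$ and $z$ refer to their concatenation.
It requires $\tOm(\min\{\sqrt n\,z^{1/5},n^{2/3}\})$ queries, even for binary
strings. For the underlying problem, claw finding between two lists of length
$n$ over $k$ symbols, we determine the query complexity to be
$\tilde\Theta(\min\{\sqrt n\,k^{1/4},n^{2/3}\})$. This solves an open problem
of Ambainis, Balodis, and Iraids.

Finally, for every string, $z$ can be approximated within a factor
$1\pm\varepsilon$ in $\tO(\sqrt n/\varepsilon^3)$ time. The dependence on $n$
is optimal up to logarithms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many string problems that take linear time classically have sublinear quantum
algorithms. Pattern matching takes $\tO(\sqrt n)$ time~\cite{HV}, and the
longest common substring (LCS) of two strings takes $\tO(n^{2/3})$
time~\cite{AJ}. The largest texts in practice are also very repetitive, and
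one would like to know what this is worth to a quantum algorithm. A standard
measure of repetitiveness is the number $z$ of factors in the LZ77
factorization.

Gibney and Thankachan~\cite{GT} gave a general answer. The factorization, and
hence the whole string, can be recovered in $\tO(\sqrt{zn})$ time. They
derived the same bound for LCS, and they showed that computing $z$ exactly
takes $\Omega(\sqrt{zn})$ queries. They asked for lower bounds on LCS that
hold across all values of $z$. Behind this lies the question of whether one
can do better than recovering the string. Our results are as follows.

\begin{itemize}
\item \textbf{LCS is easier than reconstruction.} It can be solved in
$n^{1/2+o(1)}z^{1/4}$ time (Theorem~\ref{thm:lcs}). This beats the best
previous bound, $\tO(\min\{\sqrt{zn},n^{2/3}\})$, by a polynomial factor
whenever $n^{\Omega(1)}\le z\le n^{2/3-\Omega(1)}$.

\item \textbf{A lower bound for every $z$.} LCS requires
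$\tOm(\min\{\sqrt n\,z^{1/5},n^{2/3}\})$ queries, even over a binary alphabet
(Theorem~\ref{thm:lcslb}). In particular, the complexity remains
$\tilde\Theta(n^{2/3})$ for strings that compress to $n^{5/6}$ factors.
Padding an incompressible instance would give only the exponent $1/6$.

\item \textbf{The complexity of claw finding with a small range.} Deciding
whether two lists in $[k]^n$ share a symbol takes
$\tilde\Theta(\min\{\sqrt n\,k^{1/4},n^{2/3}\})$ queries
(Theorem~\ref{thm:claw}). The best lower bound was
$\Omega(\sqrt n\,k^{1/6})$, due to Ambainis, Balodis, and Iraids~\cite{ABI}.
They asked whether $n^{2/3}$ queries are already needed for $k=n^{2/3}$. Up
to logarithms, they are.

\item \textbf{Compressibility can be measured at the cost of one search.} A
$(1\pm\varepsilon)$-approximation of $z$ can be computed in
$\tO(\sqrt n/\varepsilon^3)$ time, however large $z$ is
(Theorem~\ref{thm:z}).
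\end{itemize}

The last two results are tight in $n$ and $k$ up to logarithms. For LCS we do
not reach a tight bound: a gap of at most $z^{1/20}n^{o(1)}$ remains. Our LCS
algorithm uses compressibility only to bound the number of distinct contexts
of one length, and the claw bound shows that this information alone cannot
give an exponent below $1/4$.

\subsection{Related Work}

The results of~\cite{GT} were extended to bounded edit distance by Gibney,
Jin, Kociumaka, and Thankachan~\cite{GJKT}. Sublinear quantum algorithms for
LCS began with Le Gall and Seddighin~\cite{LS}. Jin and Nogler~\cite{JN}
determined the complexity as a function of the length of the common
substring, and Lee and Lin~\cite{LL} treated inputs given in run-length
encoded form. Our LCS algorithm combines the anchors of~\cite{AJ,JN} with a
one-round version of the algorithm of~\cite{ABI}, which learns the frequent
values and reaches the others by Grover search. Classical sublinear
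estimation of $z$ was initiated by Raskhodnikova, Ron, Rubinfeld, and
Smith~\cite{RRRS}.

The $\Omega(n^{2/3})$ bound for element distinctness is due to Aaronson and
Shi~\cite{AS}. Recent work gives tight bounds for $k$-distinctness~\cite{Bel}
and for collision finding when all equality classes have bounded
size~\cite{PHD}. Ambainis, Kokainis, and Vihrovs~\cite{AKV} introduced a
hybrid argument based on second-order differences of states, and both of our
lower bounds build on it. Their argument plants a new symbol among many other
symbols that occur once. Inputs with few distinct symbols offer no such
cover. Our two ways around this obstacle,
Lemmas~\ref{lem:prune}--\ref{lem:avg} and Lemma~\ref{lem:plant}, are the main
technical contribution.

\subsection{Roadmap}

Section~\ref{sec:prelim} collects definitions and the known results that we
use. Section~\ref{sec:alg} gives the algorithms for estimating $z$ and for
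LCS. Section~\ref{sec:lb} proves the two lower bounds and can be read
independently of Section~\ref{sec:alg}. Open problems are in
Section~\ref{sec:open}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{LZ77 Compression and Periods}

Strings are over an integer alphabet of polynomial size. We write
$S[i..j)$ for $S[i]\cdots S[j-1]$, and $\tO$, $\tOm$, $\tilde\Theta$ hide
factors polylogarithmic in $n$. A \emph{factor} of $S[1..n]$ is a single
symbol or a fragment that also occurs at an earlier starting position. The
LZ77 factorization repeatedly takes the longest factor. This greedy rule
minimizes the number $z$ of factors. Call the last position of each LZ77
factor a \emph{boundary}. A fragment that contains no boundary lies inside a
copied factor, so we have the following fact.

\begin{lemma}\label{lem:boundary}
The leftmost occurrence of every substring contains a boundary. In
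particular, there are at most $qz$ distinct substrings of length $q$.
\end{lemma}

The \emph{period} of $U$ is the least $p\ge1$ such that $U[i]=U[i+p]$ wherever
both are defined. The \emph{root} of $U$ is the lexicographically least
rotation of $U[1..p]$. By the Fine--Wilf lemma, two fragments with periods
$p,p'$ that overlap in at least $p+p'$ positions have the same root.

\subsection{Quantum Computing and QRAM}

The input is accessed through the usual oracle
$|i,b\rangle\mapsto|i,b\oplus S[i]\rangle$. As in~\cite{GT,AJ,JN}, time counts
queries, elementary gates, and quantum random-access gates. Algorithms must
succeed with probability $2/3$. Bounded-error subroutines are repeated until
their error is an inverse polynomial, and we do not mention this again.

If at least $M\ge1$ of $N$ items are marked, Grover search finds one with
$\tO(\sqrt{N/M})$ tests~\cite{BBHT}. On strings of length $\ell$, longest
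common prefixes, lexicographic comparisons, pattern matching, and periods take
$\tO(\sqrt\ell)$ time~\cite{HV,JN}. The least rotation takes
$\ell^{1/2+o(1)}$ time~\cite{AJ}. We also use variable-time amplitude
estimation.

\begin{lemma}[\cite{CGJ}, building on \cite{Amb}]\label{lem:vt}
Suppose a quantum algorithm runs in $O(\log n)$ stages and may stop after each
one. Let $t_{\max}\le n^{O(1)}$ be its maximum stopping time and
$t_{\rm rms}$ its root-mean-square stopping time. Given a lower bound
$p_0\ge n^{-O(1)}$ on its acceptance probability, this probability can be
estimated within a factor $1\pm\eta$ in time
$\tO((t_{\max}+t_{\rm rms}/\sqrt{p_0})/\eta)$.
\end{lemma}

\subsection{Synchronizing Sets and Anchors}

A set $A\subseteq[1..n-2\tau+1]$ is \emph{$\tau$-synchronizing}~\cite{KK} if
it has two properties. First, whether $i\in A$ depends only on
$S[i..i+2\tau)$. Second, for $i\le n-3\tau+2$, the set $A\cap[i..i+\tau)$ is
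empty exactly when $S[i..i+3\tau-1)$ has period at most $\tau/3$.

\begin{lemma}[\cite{JN}]\label{lem:sync}
There is a random $\tau$-synchronizing set $A$, determined by a short seed,
such that each interval of $\tau$ positions contains $n^{o(1)}$ elements of
$A$ in expectation. If an interval contains $c$ elements, they can be listed
in time $(c+1)\sqrt\tau\,n^{o(1)}$.
\end{lemma}

For LCS we put $S=X\$Y$, where $\$$ is a new symbol, and $n$ and $z$ refer to
$S$. Fix a threshold $d$. A position $a$ in $X$ and a position $a'$ in $Y$
form a \emph{match} if $S[a-s..a-s+d)=S[a'-s..a'-s+d)$ for some $0\le s<d$.

\begin{lemma}[\cite{AJ}, see also \cite{JN}]\label{lem:walk}
Suppose we have a list of $m$ positions of $S$, any entry of which can be
computed in time $t$. Suppose the list contains a match whenever $X$ and $Y$
have a common substring of length $d$. Then the existence of such a substring
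can be decided in time $\tO(m^{2/3}(\sqrt d+t))$.
\end{lemma}

We allow blank entries in this list. They can be replaced by distinct
positions in a block of padding appended to $Y$.

\section{Quantum Algorithms Without Reconstruction}
\label{sec:alg}

\subsection{Estimating the Value $z$}

The plan is to write an approximation of $z$ as a sum over fragments that have
no earlier occurrence, and then to estimate this sum. Confirming that a
fragment is new costs about $\sqrt n$. We first show that rejecting an old one
is much cheaper on average.

\subsubsection{Rejecting Repeated Fragments}

Fix a length $q$ and cut $[1..n]$ into cells of $q$ positions. For
$i\le n-q+1$, let $M(i)$ be the number of cells that contain a position $i'<i$
with $S[i'..i'+q)=S[i..i+q)$. One cell can be tested by pattern matching in
time $\tO(\sqrt q)$. Grover search over the cells, with a doubling number of
iterations, therefore finds an earlier occurrence or reports that none exists
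in time $\tO(\sqrt{n/(1+M(i))})$.

\begin{lemma}\label{lem:harmonic}
$\sum_i 1/(1+M(i))=O(qz\log n)$.
\end{lemma}

\begin{proof}
Let $U$ be a substring of length $q$ with period $p(U)$. It starts at most
$\lceil q/p(U)\rceil$ times in each cell. If $i$ lies in the $s$th cell in
which $U$ starts, then $1+M(i)\ge s$. The sum is therefore at most
$O(\log n)\sum_U\lceil q/p(U)\rceil$.

By Lemma~\ref{lem:boundary}, the strings with $p(U)>q/4$ contribute at most
$4qz$ to the last sum. Group the other strings by their roots. A group with
period $p$ has at most $p$ members, so it contributes at most $2q$. Choose one
member of each group and take its leftmost occurrence. These occurrences
overlap pairwise in fewer than $q/2$ positions, so at most two contain any
given boundary. Hence there are at most $2z$ groups.
\end{proof}

\subsubsection{Writing $z$ as a Sum}

Assume $1/n\le\varepsilon\le1/8$. For an interval $I$, let $z(I)$ be the least
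number of factors of $S$ into which $I$ can be cut. This is monotone under
inclusion. Greedy parsing with binary search and pattern matching computes
$\min\{z(I),K+1\}$ in time $\tO(K\sqrt n)$, for any $K\ge1$.

Put $h=\lceil\log_2 n\rceil$ and $K=\lceil(h+2)/\varepsilon\rceil$, and choose
$\sigma\in[0..2^h)$ uniformly. For $q=1,2,4,\dots,2^{h+1}$, the nonempty
intervals $(aq-\sigma..(a+1)q-\sigma]\cap[1..n]$, with $a\in\mathbb Z$, form
one level of a binary tree. Call a node $I$ \emph{heavy} if $z(I)>K$, and
\emph{light} otherwise. If the root is light, we compute $z$ exactly.
Otherwise the light children of heavy nodes partition $[1..n]$. For heavy $I$,
let $f(I)\le2K$ be the sum of $z(I')$ over its light children $I'$. For light
$I$, let $f(I)=0$. Put $Z=\sum_I f(I)$.

\begin{lemma}\label{lem:sum}
$z\le Z\le(1+\varepsilon)z$.
\end{lemma}

\begin{proof}
Factorizations of the parts combine into a factorization of $S$, so $z\le Z$.
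Conversely, cutting the LZ77 factorization between the parts adds at most one
factor per cut, and there is at most one cut per heavy node. A heavy node
contains at least $K$ boundaries. So each of the $h+2$ levels has at most
$z/K$ heavy nodes.
\end{proof}

\subsubsection{Time and Query Complexity}

Suppose we know a number $g\ge z$, and consider the level of length $q$. At
most two of its intervals are truncated, and we evaluate $f$ on them directly.
On a full interval $I$ we use the following test. Search for an earlier
occurrence of $S[I]$. If there is one, then $f(I)=0$ and we reject. Otherwise
compute $f(I)$ and accept with probability $f(I)/(2K)$.

Let $t_I$ be the stopping time of this test. By Lemma~\ref{lem:boundary}, at
most $z$ intervals of the level reach the second step. Each position starts an
interval of the level with probability $1/q$. By Lemma~\ref{lem:harmonic} and
Markov's inequality, with probability at least $0.9$ over $\sigma$, every
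level satisfies $\sum_I t_I^2=\tO(K^2nz)$.

Let $N$ be the number of full intervals in the level. Add $g$ dummy intervals
that accept at once, and run the test on a uniformly random interval. Then we
may take $p_0=g/(N+g)$, and $t_{\rm rms}/\sqrt{p_0}=\tO(K\sqrt n)$. By
Lemma~\ref{lem:vt}, in time $\tO(K\sqrt n/\eta)$ we obtain the sum of $f$ over
the level with additive error at most $\eta(2Kg+Z)\le4K\eta g$. Taking
$\eta=\varepsilon/(4K(h+2))$ and adding the levels gives an estimate
$\hat Z$ with $|\hat Z-Z|\le\varepsilon g$, in time
$\tO(\sqrt n/\varepsilon^3)$.

To find $g$, try $g=2^h,2^{h-1},\dots$ and stop as soon as $\hat Z\ge g/4$.
When $z\le g<2z$ we have $\hat Z\ge g/2-g/8$, so we stop before $g$ falls
below $z$. When we stop, $g/4\le2z+g/8$, so $g\le16z$ and
$|\hat Z-z|\le17\varepsilon z$. Rescaling $\varepsilon$ gives the following.

\begin{theorem}\label{thm:z}
For every string of length $n$, the number of LZ77 factors can be approximated
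within a factor $1\pm\varepsilon$ in $\tO(\sqrt n/\varepsilon^3)$ quantum
time.
\end{theorem}

For $\varepsilon<1/3$, such an estimate distinguishes $0^n$, which has two
factors, from strings with a single $1$ away from the ends, which have at
least four. So $\Omega(\sqrt n)$ quantum queries are necessary~\cite{BBBV}, as
are $\Omega(n)$ classical queries.

\subsection{Longest Common Substring}

We decide whether there is a common substring of length $d$. Binary search on
$d$ then solves LCS.

\subsubsection{Shortening a List with Few Types}

\begin{lemma}\label{lem:types}
Suppose we have $N$ slots, each blank or holding a different position of $S$.
Each position has one of at most $k$ totally ordered \emph{types}, where $k$ is
known. Replacing a position by one of the same type preserves matches. Suppose
that reading a slot and comparing two types take time $c\ge\sqrt d$, and that
the slots contain a match whenever a common substring of length $d$ exists.
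Then its existence can be decided in time $\tO(c\sqrt N\,k^{1/4})$.
\end{lemma}

\begin{proof}
Put $m=\lceil k^{3/2}\rceil$. If $N\le m$, apply Lemma~\ref{lem:walk}
directly. Otherwise keep a dictionary $D$ of positions, sorted by type and
initially empty. A slot is \emph{new} if it holds a position whose type is not
in $D$. This can be tested in time $\tO(c)$.

Search for a new slot using $\tO(\sqrt{N/m})$ tests, add its position to $D$,
and repeat until a search fails. There are at most $k$ successes, so this
takes time $\tO(ck\sqrt{N/m})=\tO(c\sqrt N\,k^{1/4})$. At the end, with high
probability, fewer than $m$ slots are new. If the slots contain a match, then
so do $D$ and the new slots together. Fix such a match.

Add blank slots until their number is a prime $P\le2N$. Permute the slots by a
random affine bijection modulo $P$, and cut the result into $O(m)$ buckets of
size $\lceil P/(200m)\rceil$. Two given slots share a bucket with probability
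at most $1/(100m)$. So, with probability at least $0.98$, no new slot of the
fixed match shares its bucket with another new slot.

Form the list consisting of $D$ and the first new slot of each bucket. It has
$O(m)$ entries, and binary search with Grover search computes any entry in
time $\tO(c\sqrt{N/m})$. Lemma~\ref{lem:walk} now takes time
$\tO(c\sqrt N\,m^{1/6})$.
\end{proof}

\subsubsection{Anchors with Few Contexts}

If $d<9$, let $\tau=1$ and call every position an anchor. Otherwise let
$\tau=\lfloor d/3\rfloor$. A \emph{long run} is a maximal fragment that has
period at most $\tau/3$ and length at least $d$. The \emph{anchors} are the
elements of the set $A$ of Lemma~\ref{lem:sync}, together with the starting
positions of the first two occurrences of the root in each long run.

\begin{lemma}\label{lem:anchor}
If $X$ and $Y$ have a common substring $U$ of length $d$, then there are two
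occurrences of $U$, not depending on $A$, that contain a match of anchors.
\end{lemma}

\begin{proof}
This is clear for $d<9$. If some window of length $3\tau-1$ in $U$ has period
greater than $\tau/3$, the two properties of $A$ give an anchor at the same
offset in every occurrence of $U$. Otherwise all these windows have the same
root, and $U$ has a period $p\le\tau/3$. Take one occurrence in each string.
Shift each to the left by multiples of $p$ until it starts within the first
$p$ positions of its long run. The first occurrence of the root in $U$ is then
the first or second one in each run.
\end{proof}

Cut $[1..n]$ into cells of $\tau$ positions. A long run with an anchor in the
cell $[i..i+\tau)$ contains $[i+\tau..i+2\tau)$, so there is at most one such
run. We find its anchors in time $\sqrt d\,n^{o(1)}$ by computing the period
and root of $S[i+\tau..i+2\tau)$ and extending the period by up to $2d$
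positions in each direction.

Give each cell $\Lambda=n^{o(1)}$ slots. A cell with at most $\Lambda$ anchors
stores them in order, and the slots of any other cell are blank. For large
enough $\Lambda$, Markov's inequality shows that the match in
Lemma~\ref{lem:anchor} is stored with probability at least $0.99$. There are
$N=n^{1+o(1)}/d$ slots, each readable in time $c=\sqrt d\,n^{o(1)}$.

The \emph{context} of a position $a$ is $S[a-2d..a+2d]$, padded with a special
symbol beyond the ends of $S$. The type of an anchor consists of its context
and its side, $X$ or $Y$. Types can be compared in time $\tO(\sqrt d)$, and
replacing an anchor by one of the same type preserves matches.

The context of $a$ determines whether $a$ is an anchor. By
Lemma~\ref{lem:boundary}, every anchor's context therefore also belongs to an
anchor within distance $2d$ of a boundary or of an end of $S$. These anchors
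lie in $O(z)$ cells. So with probability at least $0.99$ there are at most
$k=z\,n^{o(1)}$ types. Theorem~\ref{thm:z} supplies a suitable value of $k$,
and Lemma~\ref{lem:types} completes the algorithm.

\begin{theorem}\label{thm:lcs}
If $X\$Y$ has length $n$ and $z$ LZ77 factors, then the length of the longest
common substring of $X$ and $Y$ can be computed in $n^{1/2+o(1)}z^{1/4}$
quantum time. The value $z$ need not be known.
\end{theorem}

\section{Lower Bounds}
\label{sec:lb}

Both lower bounds concern the following problem, which is LCS with threshold
one.

\begin{problem}[Claw Finding]
Given oracle access to strings $X$ and $Y$, decide whether they have a symbol
in common.
\end{problem}

We may assume that an algorithm is unitary and makes exactly $Q$ queries. Its
state after $t$ queries satisfies
$\psi_{t+1}(X,Y)=U_{t+1}O_{X,Y}\psi_t(X,Y)$, where the unitaries $U_t$ and the
state $\psi_0$ do not depend on the input. Let $P_F$ project onto the states
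whose query index lies in $F$. The oracles commute with these projections. The
difference $O_{X,Y}-O_{X',Y}$ does not depend on $Y$, and we write it as
$O_X-O_{X'}$. If $X$ and $X'$ agree outside $F_1\cup F_2$, then
\begin{equation}\label{eq:local}
|\ip{v}{(O_X-O_{X'})w}|\le
2\|P_{F_1}v\|\,\|P_{F_1}w\|+2\|P_{F_2}v\|\,\|P_{F_2}w\|.
\end{equation}
The same notation applies to $Y$. For a random vector $v$, write
$\|v\|_2=(\E\|v\|^2)^{1/2}$.

\subsection{Parameterized Hardness of LCS}
\label{sec:lcslb}

We generate the strings by random layered grammars, so that a typical symbol
occurs many times. The positive input has a common symbol that occurs only
once in each string. We compare it with negative inputs in which that symbol
is as frequent as any other. A few grammar edges account for all the extra
copies, and averaging over these edges makes the comparison possible.

\subsubsection{The Hard Instances}

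Fix integers $k\le n$, $1\le h\le\log n$, and $\lambda\ge1$, where $n$ is
large. Put $B=\lceil\log^4n\rceil$ and $m=kB^h$.

A \emph{layout} has levels $0,\dots,h$, each with $k$ nodes. The nodes on
level $h$ are \emph{leaves}. Every other node has $B$ ordered edges, each with
a target on the next level. Every edge and every leaf has a \emph{shift} in
$[0..\lambda)$, and every leaf has a label. An index $p\in[k]\times[B]^h$
specifies a path from level $0$ to a leaf.

The string of the layout has $m$ blocks of length $(h+1)\lambda$, one for each
index, in lexicographic order. Block $p$ is blank except for one position,
which holds the label of the leaf of path $p$. Its offset in the block is the
sum of the $h+1$ shifts on the path. We use different blank symbols for $X$
and $Y$.

\begin{lemma}\label{lem:size}
The string of a layout has $O(kBh)$ LZ77 factors.
\end{lemma}

\begin{proof}
The paths that share a prefix ending at a node $v$ occupy consecutive blocks.
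The fragment from the first to the last label in these blocks depends only on
$v$. If $v$ is not a leaf, this fragment consists of the fragments of its $B$
targets, separated by runs of blanks. Expand the first occurrence of each
node's fragment and copy the later ones. A run of blanks needs at most two
factors.
\end{proof}

Choose layouts $G_X$ and $G_Y$ with independent uniform targets and shifts.
Assign $2k+1$ labels by a uniform bijection to the $2k$ leaves and one spare
place, and call the spare label $u$. Choose uniform indices $i$ and $j$.

Let $X_0$ be the string of $G_X$. Let $X_1$ be the string obtained when the
leaf of path $i$ receives the label $u$ and a fresh uniform shift. Next we
\emph{prune} $G_X$. Every edge that is not on path $i$ but whose target is on
that path receives a fresh uniform shift and a uniform target among the other
$k-1$ nodes of the level. Let $X_0^*$ and $X_1^*$ be the two strings given by
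the pruned layout, with the old and the new leaf respectively. Only path $i$
still reaches this leaf, so $X_0^*$ and $X_1^*$ differ only in block $i$.
Define $Y_0,Y_1,Y_0^*,Y_1^*$ in the same way from $G_Y$, $j$, and the same
label $u$.

The pair $(X_1^*,Y_1^*)$ has a common symbol. The pairs $(X_0,Y_0)$,
$(X_1,Y_0)$, and $(X_0,Y_1)$ have none. For $(a,b)\ne(1,1)$, write
$\psi_t^{ab}=\psi_t(X_a,Y_b)$.

Let $\V$ consist of the pruned version of $G_X$, the index $i$, all labels,
all old and new leaf shifts, and all choices made for $Y$. It does not record
which edges of $G_X$ were pruned, or their old shifts. We use two facts.

\begin{itemize}
\item[(F1)] Given $\V$, each edge off path $i$ was pruned independently with
probability $1/k$, and the old shifts of the pruned edges are independent and
uniform. This holds because, after pruning, the target and shift of such an
edge have the same distribution whether or not it was pruned.

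\item[(F2)] Let $(a,b)\ne(1,1)$. Given $Y_b$ and the labeled layout of $X_a$,
the index $i$ and the shift that $X_{1-a}$ uses at the leaf of path $i$ are
independent and uniform. This is immediate for $a=0$. The case $(1,0)$ follows
by exchanging the old label and shift of this leaf with the new ones, which
preserves the distribution.
\end{itemize}

\subsubsection{Averaging over the Pruned Edges}

Put $\rho=3h/k$ and $\beta=4\rho/\sqrt\lambda$.

\begin{lemma}\label{lem:prune}
If the vector $v$ is determined by $\V$ and $(a,b)\ne(1,1)$, then
\[
|\E\ip{v}{(O_{X_a}-O_{X_a^*})\psi_t^{ab}}|\le\beta\|v\|_2 .
\]
\end{lemma}

\begin{proof}
Let $F$ be the set of blocks whose path uses a pruned edge. This is the same
set before and after pruning, because the two versions of a path agree up to
its first pruned edge. Let $F_1$ and $F_2$ be the non-blank positions of $X_a$
and of $X_a^*$, respectively, in these blocks. The two strings agree outside
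$F_1\cup F_2$.

By (F1), given $\V$, each block is in $F$ with probability at most $h/k$. If
it is in $F$, the offset of its label in $X_a$ includes a uniform old shift,
so it takes any given value with probability at most $1/\lambda$. Thus
\[
\|P_{F_1}v\|_2^2\le(\rho/\lambda)\|v\|_2^2,\qquad
\|P_{F_2}v\|_2^2\le\rho\|v\|_2^2 .
\]

Call $G_X$ \emph{balanced} if every in-degree is at most $B(1+1/h)$. By the
Chernoff bound, this fails with probability at most
$kh\exp(-B/(3h^2))=n^{-\omega(1)}$. In a balanced layout, each node lies on at
most $(1+1/h)^hm/k\le em/k$ paths.

Now condition as in (F2), which determines $\psi_t^{ab}$. A block can be in
$F$ only if its path meets path $i$ on one of the levels $1,\dots,h$. In a
balanced layout this has probability at most $eh/k$. If the block is in $F$,
the offset of its label in $X_a^*$ includes a fresh uniform shift. Adding the
probability of an unbalanced layout, we get
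\[
\|P_{F_1}\psi_t^{ab}\|_2^2\le\rho,\qquad
\|P_{F_2}\psi_t^{ab}\|_2^2\le\rho/\lambda .
\]
The lemma follows from~\eqref{eq:local} and Cauchy--Schwarz.
\end{proof}

The difference $\psi_t^{10}-\psi_t^{00}$ reflects all copies of the relabeled
leaf. The next lemma shows that, after averaging, it is nearly as small as if
there were only one copy.

\begin{lemma}\label{lem:avg}
Let $\eta_t=\E[\psi_t^{10}-\psi_t^{00}\mid\V]$. Then
$\|\eta_t\|_2\le\sqrt{8t/(m\sqrt\lambda)}+2\beta t$.
\end{lemma}

\begin{proof}
Put $\phi_t^a=\E[\psi_t^{a0}\mid\V]$ and $O_a=O_{X_a^*,Y_0}$. The oracle $O_a$
is determined by $\V$, so
\[
\phi_{t+1}^a=U_{t+1}(O_a\phi_t^a+\xi^a),\qquad
\xi^a=\E[(O_{X_a}-O_{X_a^*})\psi_t^{a0}\mid\V].
\]
Lemma~\ref{lem:prune} with $v=\xi^a$ gives $\|\xi^a\|_2\le\beta$.

Let $q_a$ be the non-blank position of $X_a^*$ in block $i$. It is also the
non-blank position of $X_a$ in that block. The oracles $O_0$ and $O_1$ differ
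only at $q_0$ and $q_1$. Expanding the squares and using~\eqref{eq:local},
\[
\|O_1\phi_t^1-O_0\phi_t^0\|^2\le\|\phi_t^1-\phi_t^0\|^2
+4\sum_{q\in\{q_0,q_1\}}\|P_q\phi_t^0\|\,\|P_q\phi_t^1\| .
\]
By Jensen's inequality and (F2), we have $\|P_{q_a}\phi_t^a\|_2^2\le1/m$ and
$\|P_{q_{1-a}}\phi_t^a\|_2^2\le1/(m\lambda)$. Hence
\[
\|\eta_{t+1}\|_2\le\sqrt{\|\eta_t\|_2^2+8/(m\sqrt\lambda)}+2\beta .
\]
Since $\eta_0=0$, the claim follows by induction.
\end{proof}

\subsubsection{The Progress Measure}

\begin{lemma}\label{lem:progress}
An algorithm that solves Claw Finding with bounded error on all the pairs
above makes
$\Omega\big(\sqrt\lambda\,\min\{1/\rho,\;m^{2/3},\;m^{1/4}/\sqrt\rho\}\big)$
queries.
\end{lemma}

\begin{proof}
By repetition, assume that the error is at most $1/144$. Let
$\psi_t^*=\psi_t(X_1^*,Y_1^*)$ and
\[
W_t=\E\ip{\psi_t^*}{\psi_t^{10}+\psi_t^{01}-\psi_t^{00}} .
\]
Then $W_0=1$. The final states on a positive and a negative input have inner
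product at most $2\sqrt{1/144}$ in absolute value, so $|W_Q|\le1/2$.

Fix $t<Q$, and put $O^*=O_{X_1^*,Y_1^*}$ and $v=O^*\psi_t^*$. Then
$W_{t+1}-W_t$ is the sum of the three terms
$\E\ip{v}{(O_{X_a,Y_b}-O^*)\psi_t^{ab}}$, with the signs used in $W_t$. With
$D_X=O_{X_0^*}-O_{X_1^*}$ and $D_Y=O_{Y_0^*}-O_{Y_1^*}$, we have
\[
O_{X_a,Y_b}-O^*=(O_{X_a}-O_{X_a^*})+(O_{Y_b}-O_{Y_b^*})+(1-a)D_X+(1-b)D_Y .
\]
The vector $v$ is determined by $\V$, and also by the analogue of $\V$ for
$Y$. By Lemma~\ref{lem:prune} and its analogue, the first two summands
contribute at most $6\beta$ in total. The other two contribute
\begin{equation}\label{eq:cross}
\E\ip{v}{D_Y(\psi_t^{10}-\psi_t^{00})}+
\E\ip{v}{D_X(\psi_t^{01}-\psi_t^{00})} .
\end{equation}

Since $\V$ determines $v$ and $D_Y$, the first term equals
$\E\ip{v}{D_Y\eta_t}$. Let $q_b'$ be the non-blank position of $Y_b^*$ in
block $j$. The vector $\eta_t$ and the string $Y_0$ are jointly independent of
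$j$ and of the new leaf shift in $Y_1$. Therefore
\[
\|P_{q_0'}\eta_t\|_2\le\|\eta_t\|_2/\sqrt m,\qquad
\|P_{q_1'}\eta_t\|_2\le\|\eta_t\|_2/\sqrt{m\lambda}.
\]
The old shift of that leaf has no effect on $v$, so
$\|P_{q_0'}v\|_2\le1/\sqrt\lambda$. By~\eqref{eq:local}, the first term
of~\eqref{eq:cross} is at most $4\|\eta_t\|_2/\sqrt{m\lambda}$ in absolute
value. By symmetry, so is the second.

Sum over $t$, apply Lemma~\ref{lem:avg}, and put $R=Q/\sqrt\lambda$. This
gives
\[
\frac12\le24\rho R+\frac{8R}{\sqrt m}\Big(\sqrt{8R/m}+8\rho R\Big).
\]
So one of $\rho R$, $R^{3/2}/m$, and $\rho R^2/\sqrt m$ is $\Omega(1)$.
\end{proof}

It remains to choose the parameters, given bounds $n$ and $z\ge8$ on the
length and the number of factors. If $z\le\log^{40}n$, we use the
$\Omega(\sqrt n)$ bound for deciding whether a string with at most one $1$
shares a symbol with $Y=1$. The problem only gets harder as $z$ grows, so we
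may assume $\log^{40}n<z\le n^{5/6}$.

Take $k=\lfloor z/\log^7n\rfloor$, let $h$ be the largest integer with
$B^h\le k^{1/5}$, and let $\lambda=\lfloor n/(m\log^3n)\rfloor$. Then
$h,\lambda\ge1$ and $m=\tilde\Theta(z^{6/5})$. The strings have length
$O(n/\log^2n)$ and, by Lemma~\ref{lem:size}, $O(z/\log^2n)$ factors.
Lemma~\ref{lem:progress} gives a lower bound of
$\tOm(\sqrt\lambda\,z^{4/5})=\tOm(\sqrt n\,z^{1/5})$.

Finally, replace each symbol by a binary codeword of length
$3\ell=O(\log n)$. Choose the code so that no string of length $\ell$ occurs
in two different codewords. A random code has this property by a union bound.
A common substring of length $3\ell$ is cut by at most one codeword boundary
in each string. So it has a part of length $\ell$ that lies inside one
codeword in both strings, and these codewords must be equal. Thus the encoded
strings have a common substring of length $3\ell$ exactly when the original
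strings share a symbol. The length and the number of factors grow by a factor
of $O(\log n)$. This proves the following.

\begin{theorem}\label{thm:lcslb}
Let $8\le z\le n$. Computing the length of the longest common substring of
binary strings $X$ and $Y$, under the promise that $X\$Y$ has length at most
$n$ and at most $z$ LZ77 factors, requires
$\tOm(\min\{\sqrt n\,z^{1/5},\,n^{2/3}\})$ quantum queries.
\end{theorem}

\subsection{Tight Hardness of Claw Finding with a Small Range}
\label{sec:claw}

We now ask only that the inputs use few distinct symbols. This lets us choose
the symbol frequencies freely. For a suitable choice, inserting an absent
symbol at a random one of $m$ positions moves the state of the algorithm by a
squared distance of only $\tO(Q/m)$. The usual hybrid argument~\cite{BBBV}
gives $O(Q^2/m)$.

Let $\Sigma$ be an alphabet of $\kappa\ge3$ symbols, and put
\[
H=\sum_{l=1}^{\kappa}\frac1l,\qquad \alpha=\frac1H,\qquad
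\theta=\alpha\kappa .
\]
Let $\mu$ be the Dirichlet distribution on probability vectors over $\Sigma$
with all parameters equal to $\alpha$. It is the law of $W/\sum_aW_a$, where
the $W_a$ are independent Gamma variables of shape $\alpha$. Let $\mu_u$ be
the same distribution over $\Sigma\setminus\{u\}$, extended by $w_u=0$.

For a vector $c$ of nonnegative integers indexed by $\Sigma$, write
$w^c=\prod_aw_a^{c_a}$ and $|c|=\sum_ac_a$. Write $c-u$ for $c$ with entry $u$
decreased by one. The rising factorial is
$(x)_s=x(x+1)\cdots(x+s-1)$.

\subsubsection{An Inequality for Polynomials on the Simplex}

A polynomial can be large on one face $w_u=0$ of the simplex only by having
high degree in $w_u$. The next lemma uses the fact that it cannot do this for
many $u$ at once.

\begin{lemma}\label{lem:face}
Let $1\le Q\le\theta$ and $|c|\le Q$. Every vector-valued polynomial $f(w)$ of
degree at most $Q$ satisfies
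\[
\frac1\kappa\sum_{u:\,c_u=1}\E_{\mu_u}\big[w^{c-u}\|f(w)\|^2\big]
\le O(QH)\cdot\E_\mu\big[w^c\|f(w)\|^2\big].
\]
\end{lemma}

\begin{proof}
Multiplying monomials by powers of $\sum_aw_a$, we may assume that $f$ is
homogeneous of degree $Q$. Put $s=|c|+2Q\le3\theta$ and
$C=\prod_a(\alpha)_{c_a}$. Let $\gamma$ be the law of independent Gamma
variables $W_a$ of shapes $\alpha+c_a$.

A sum of independent Gamma variables is independent of their normalized
vector, and a Gamma variable of shape $x$ has $s$th moment $(x)_s$. Also,
weighting the Gamma law of shape $\alpha$ by $W_a^{c_a}$ gives
$(\alpha)_{c_a}$ times the Gamma law of shape $\alpha+c_a$. It follows that,
for $c_u=1$,
\[
\E_\mu\big[w^c\|f\|^2\big]=\frac{C}{(\theta)_s}\E_\gamma\|f\|^2,\qquad
\E_{\mu_u}\big[w^{c-u}\|f\|^2\big]=
\frac{C/\alpha}{(\theta-\alpha)_{s-1}}\E_\gamma\big\|f|_{W_u=0}\big\|^2 .
\]
Including the factor $1/\kappa$, the ratio of the two coefficients is
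\[
\frac{(\theta)_s}{\theta\,(\theta-\alpha)_{s-1}}
\le\frac{\theta+s}{\theta}\Big(1+\frac{\alpha}{\theta-\alpha}\Big)^{3\theta}
\le4e^6 .
\]
So it suffices to prove that
$\sum_{u:\,c_u=1}\E_\gamma\|f|_{W_u=0}\|^2\le O(QH)\E_\gamma\|f\|^2$.

Expand $f$ in products of orthonormal polynomials for the coordinates of
$\gamma$. The coefficients $f_D$ are indexed by degree vectors $D$ with
$|D|\le Q$, and $\E_\gamma\|f\|^2=\sum_D\|f_D\|^2$. When $c_u=1$, coordinate
$u$ has density proportional to $x^\alpha e^{-x}$. Its orthonormal polynomials
$L_d$ are normalized Laguerre polynomials, which
satisfy~\cite[Section~5.1]{Sze}
\[
L_d(0)^2=\binom{d+\alpha}{d}=\prod_{l=1}^d\Big(1+\frac\alpha l\Big)
\le e^{\alpha H}=e\qquad(d\le Q<\kappa).
\]
Fix the degrees in the other coordinates and apply Cauchy--Schwarz to the sum
over $D_u$. By orthogonality in those coordinates,
\[
\E_\gamma\big\|f|_{W_u=0}\big\|^2
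\le\Big(\sum_{d=0}^Q\frac{L_d(0)^2}{d+1}\Big)\sum_D(D_u+1)\|f_D\|^2
\le eH\sum_D(D_u+1)\|f_D\|^2 .
\]
Finally, $\sum_{u:\,c_u=1}(D_u+1)\le|D|+|c|\le2Q$.
\end{proof}

\subsubsection{Planting an Absent Symbol}

A function on $\Sigma^m$ has \emph{degree at most $Q$} if it is a sum of
functions that each depend on at most $Q$ coordinates. The state of an
algorithm after at most $Q$ queries has this property, by induction on the
number of queries. Write $x^{i\to u}$ for $x$ with its $i$th entry replaced by
$u$.

\begin{lemma}\label{lem:plant}
Let $1\le Q\le\theta$, and let $\psi$ be a function of degree at most $Q$ from
$\Sigma^m$ to unit vectors. Choose $u\in\Sigma$ and $i\in[m]$ uniformly,
choose $w\sim\mu_u$, and draw $x_1,\dots,x_m$ independently from $w$. Then
\[
\E\|\psi(x^{i\to u})-\psi(x)\|^2=O(QH/m).
\]
\end{lemma}

\begin{proof}
For any probability vector $w$, let $E_l$ be the operator that averages
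coordinate $l$ according to $w$. We use the Efron--Stein decomposition
\[
\psi=\sum_{J\subseteq[m]}\psi_J,\qquad
\psi_J=\prod_{l\in J}(1-E_l)\prod_{l\notin J}E_l\,\psi .
\]
This identity holds at every point of $\Sigma^m$, including points of
probability zero. The function $\psi_J$ depends only on the coordinates in
$J$, and it vanishes if $|J|>Q$.

For $v\in\Sigma^J$, let $f_{J,v}(w)=\psi_J(v)$, and let $c(v)$ count the
occurrences of each symbol in $v$. Each $f_{J,v}$ is a polynomial in $w$ of
degree at most $Q$. Indeed, on a function of $Q$ coordinates, $E_l$ acts as
the identity for all but $Q$ values of $l$, and it is linear in $w$ for each
of the rest.

The components are orthogonal when $x$ is drawn from $w$. So, for every $w$,
\begin{equation}\label{eq:parseval}
\sum_{J,v}w^{c(v)}\|f_{J,v}(w)\|^2=1,\qquad
\sum_{i=1}^m\E_x\|\psi(x)-E_i\psi(x)\|^2\le Q .
\end{equation}
Next, $\psi(x^{i\to u})-E_i\psi(x)=\sum_{J\ni i}\psi_J(x^{i\to u})$. These
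terms are also orthogonal, since each has mean zero in every coordinate of
$J\setminus\{i\}$. Hence
\[
\E_x\|\psi(x^{i\to u})-E_i\psi(x)\|^2
=\sum_{J\ni i}\ \sum_{v:\,v_i=u}w^{c(v)-u}\|f_{J,v}(w)\|^2 .
\]
When $w_u=0$, only those $v$ that contain $u$ exactly once contribute, and
then $v$ determines $i$. Averaging over $u$, $w$, and $i$ gives
\[
\E\|\psi(x^{i\to u})-E_i\psi(x)\|^2
=\frac1m\sum_{J,v}\frac1\kappa\sum_{u:\,c(v)_u=1}
\E_{\mu_u}\big[w^{c(v)-u}\|f_{J,v}(w)\|^2\big].
\]
Apply Lemma~\ref{lem:face} to each pair $(J,v)$. By the first part
of~\eqref{eq:parseval}, the total is $O(QH/m)$. The second part and the
triangle inequality finish the proof.
\end{proof}

\subsubsection{From Planting to Claw Finding}

\begin{lemma}\label{lem:dense}
Let $m\ge H^2$. Claw Finding for two strings of length $m$ over $2\kappa-1$
symbols requires $\Omega(\min\{\kappa/H,\,(m^2/H)^{1/3}\})$ queries.
\end{lemma}

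\begin{proof}
Suppose $Q\le\theta$. Split the alphabet uniformly at random into a symbol $u$
and two sets $\Sigma_X,\Sigma_Y$ of size $\kappa-1$. On each set, choose an
independent Dirichlet vector with all parameters $\alpha$. Draw the entries of
$X_0$ independently from the first vector and those of $Y_0$ from the second.
Choose $i,j\in[m]$ uniformly, and let $X_1=X_0^{i\to u}$ and
$Y_1=Y_0^{j\to u}$. The pair $(X_0,Y_0)$ has no common symbol, and
$(X_1,Y_1)$ has one.

Write $\psi_t^{ab}=\psi_t(X_a,Y_b)$, and put
$\delta_t^X=\psi_t^{10}-\psi_t^{00}$ and
$\delta_t^Y=\psi_t^{01}-\psi_t^{00}$. Given $\Sigma_Y$ and $Y_0$, the symbol
$u$ is uniform among the $\kappa$ symbols outside $\Sigma_Y$. So
Lemma~\ref{lem:plant} gives $\|\delta_t^X\|_2\le\zeta$ for all $t\le Q$, where
$\zeta=O(\sqrt{QH/m})$. The same bound holds for $\delta_t^Y$.

We now use the second-order hybrid argument of~\cite{AKV}. Put
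$\Delta_t=\psi_t^{11}-\psi_t^{10}-\psi_t^{01}+\psi_t^{00}$. Then $\Delta_0=0$
and
\[
\Delta_{t+1}=U_{t+1}\big(O_{X_1,Y_1}\Delta_t
+(O_{Y_1}-O_{Y_0})\delta_t^X+(O_{X_1}-O_{X_0})\delta_t^Y\big).
\]
The operator $O_{Y_1}-O_{Y_0}$ has norm at most $2$ and acts only on position
$j$ of $Y$. This position is uniform and independent of $\delta_t^X$. So the
second term has $\|\cdot\|_2$-norm at most $2\zeta/\sqrt m$, and so does the
third. Thus $\|\Delta_Q\|_2\le4Q\zeta/\sqrt m$.

The acceptance probabilities on $(X_1,Y_1)$ and $(X_0,Y_0)$ differ by at least
$1/3$, so
\[
\frac13\le\|\psi_Q^{11}-\psi_Q^{00}\|_2\le2\zeta+\frac{4Q\zeta}{\sqrt m}.
\]
Hence $Q=\Omega(m/H)$ or $Q=\Omega((m^2/H)^{1/3})$. Since $m\ge H^2$, the
first bound implies the second.
\end{proof}

To treat longer strings we pad as in~\cite{ABI}, using the following
composition theorem.

\begin{lemma}[{\cite[Theorem 13]{BHK}}]\label{lem:comp}
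Replace each input symbol of a function by a block of $L$ positions, one of
which holds that symbol while the others are blank. Then the bounded-error
quantum query complexity is multiplied by $\Omega(\sqrt L)$.
\end{lemma}

Let $2\le k\le n$. If $k$ is bounded by a constant, unstructured search gives
a lower bound of $\Omega(\sqrt n)$. Otherwise take
$\kappa=\lfloor(k-1)/2\rfloor$ and
$m=\min\{n,\lfloor\kappa^{3/2}/H\rfloor\}$. Then $m\ge H^2$, and
Lemma~\ref{lem:dense} gives $\Omega((m^2/H)^{1/3})$. Apply
Lemma~\ref{lem:comp} with $L=\lfloor n/m\rfloor$, using two further symbols as
the blanks of $X$ and $Y$. The resulting bound is
$\Omega(\sqrt n\,m^{1/6}/H^{1/3})$.

For the upper bound, apply Lemma~\ref{lem:types} with $d=1$, letting the type
of a position be its symbol and its side. This takes
$\tO(\sqrt n\,k^{1/4})$ time, and Lemma~\ref{lem:walk} alone takes
$\tO(n^{2/3})$ time. We have proved the following.

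\begin{theorem}\label{thm:claw}
For $2\le k\le n$, Claw Finding for two strings in $[k]^n$ requires
\[
\Omega\Big(\min\{\sqrt n\,k^{1/4},\,n^{2/3}\}\big/\sqrt{\log k}\Big)
\]
quantum queries, and it can be solved in
$\tO(\min\{\sqrt n\,k^{1/4},\,n^{2/3}\})$ quantum time.
\end{theorem}

\section{Open Problems}
\label{sec:open}

The main question left here is the exponent of $z$ in the complexity of LCS,
which lies between $1/5$ and $1/4$. The instances behind
Theorem~\ref{thm:claw} have few distinct symbols but are not polynomially
compressible, so they do not settle it. We also do not know the optimal
dependence on $\varepsilon$ in Theorem~\ref{thm:z}, or whether the number of
runs in the Burrows--Wheeler transform can be approximated as quickly. The
questions of~\cite{GT} on computing that number and the substring complexity
exactly are not addressed here.

\end{document}
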